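\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{prop}{section}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\del}{\partial}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\nm}[1]{\left\| #1 \right\|}
\newcommand{\IP}[1]{\left<#1\right>}
\newcommand{\gD}{\Delta}
\newcommand{\gd}{\delta}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\gs}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\N}{\nabla}
\newcommand{\EE}{\mathcal E}
\newcommand{\YY}{\mathcal Y}
\newcommand{\CC}{\mathcal C}
\newcommand{\til}[1]{\widetilde{#1}}

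\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Spectral scalar curvature and uniform limits]{Spectral scalar curvature, Yamabe constants, and uniform limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that the spectral bound $-\gamma \gD + R \geq \gs$ passes to locally uniform limits of Riemannian metrics for $0 < \gamma \leq \frac{4(n-1)}{n-2}$, and for no larger $\gamma$, answering a question of Mazurowski-Yao.  At the endpoint we find that the Yamabe constant is upper semicontinuous in the $C^0$ topology, and that Schoen's volume conjecture holds in all conformal classes uniformly close to a hyperbolic one.  The proofs rest on a monotonicity formula for a Ricci flow coupled to an auxiliary dilaton.
\end{abstract}


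\maketitle

\section{Introduction}

Although scalar curvature involves two derivatives of the metric, its lower bounds are visible in $C^0$.  Gromov \cite{Gromov} proved that the inequality $R \geq \gs$ survives when smooth metrics converge uniformly to a smooth limit.  Bamler \cite{Bamler} gave a second proof using Ricci flow from rough initial data \cite{KL, Simon}.  There is now a theory of scalar curvature bounds for continuous metrics \cite{BG}, together with quantitative forms of Gromov's theorem \cite{Lee, MY1} and an extension to convergence in measure \cite{MY3}.  In many arguments, however, the available bound is not pointwise but \emph{spectral}, that is, a lower bound for an operator $-\gamma \gD + R$.  Such bounds come from the stability of minimal hypersurfaces and $\mu$-bubbles (cf. e.g. \cite{CL, FCS, Four, HKKZ, SY}), and from conformal geometry.  In discussing a possible inductive $\mu$-bubble proof of Gromov's theorem, Mazurowski-Yao \cite{MY2} asked whether that theorem has a spectral version.  In this paper we show that it does, and we determine the exact range of $\gamma$.  The range ends at the conformal Laplacian and includes it.

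Throughout, manifolds are connected, without boundary, and of dimension $n \geq 3$, and all metrics are smooth.  Given $\gamma > 0$ we set
\begin{align*}
\EE_g(u) = \int_M \left( \gamma \brs{\N u}^2 + R u^2 \right) dV_g, \qquad \gamma_n = \frac{4(n-1)}{n-2}.
\end{align*}
We write $-\gamma \gD_g + R_g \geq \gs$ if $\EE_g(u) \geq \int_M \gs u^2 dV_g$ for all $u \in C^{\infty}_c(M)$.  When $M$ is closed, $\gl_{\gamma}(g)$ denotes the lowest eigenvalue of $-\gamma \gD_g + R_g$.

\subsection{Spectral bounds under uniform convergence}

Like Gromov's theorem, our main result is local and requires neither compactness nor completeness.

\begin{thm} \label{t:local} (cf. \S \ref{ss:local}) Let $0 < \gamma \leq \gamma_n$ and $\gs \in C^0(M)$.  Suppose $g_i, g$ are metrics on $M$ and $g_i \to g$ locally uniformly.  If $-\gamma \gD_{g_i} + R_{g_i} \geq \gs$ for all $i$, then $-\gamma \gD_g + R_g \geq \gs$.
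\end{thm}

On closed manifolds we obtain a one-sided Lipschitz estimate.

\begin{thm} \label{t:closed} (cf. \S \ref{ss:closed}) Let $(M, h)$ be closed and $0 < \gamma \leq \gamma_n$.  There exist $\eps_0, C > 0$ such that every metric $g$ with $\brs{g - h}_h \leq \eps \leq \eps_0$ satisfies
\begin{align*}
\gl_{\gamma}(g) \leq \gl_{\gamma}(h) + C \eps.
\end{align*}
\end{thm}

Beyond $\gamma_n$ both statements fail on every closed manifold, and in fact every spectral lower bound defines a $C^0$-dense set of metrics.

\begin{prop} \label{p:sharp} (cf. \S \ref{ss:sharp}) Let $(M, g)$ be closed and $\gamma > \gamma_n$.  There exist metrics $g_j$ converging uniformly to $g$ with $\gl_{\gamma}(g_j) \to + \infty$.
\end{prop}

\begin{rmk} For $\gamma \leq 4$ the eigenvalue $\gl_{\gamma}$ is monotone along Ricci flow, by work of Perelman \cite{Perelman}, Cao \cite{Cao} and Li \cite{Li}.  Thus if $M$ is closed, $\gs$ is constant and $\gamma \leq 4$, Theorem \ref{t:local} follows directly from known results on Ricci-DeTurck flow \cite{BG, Simon}, and we do not regard that case as new.  We know of no earlier result for $4 < \gamma \leq \gamma_n$.  Proposition \ref{p:sharp} is elementary, and it is well known that these operators change character at $\gamma_n$ (cf. \cite{BD}).  Gromov's theorem is recovered from Theorem \ref{t:local} by letting $\gamma \to 0$.
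\end{rmk}

\subsection{Applications to conformal geometry}

For $\gamma = \gamma_n$ and $\gs = 0$ the spectral bound is conformally invariant.  We therefore obtain a form of Gromov's theorem in which only the conformal classes converge.

\begin{cor} \label{c:conformal} (cf. \S \ref{ss:Yamabe}) Suppose $g_i$ are metrics on $M$ with $R_{g_i} \geq 0$, and $f_i g_i$ converges locally uniformly to a metric $g$ for some smooth functions $f_i > 0$.  Then $g$ is conformal to a metric of nonnegative scalar curvature.
\end{cor}

Recall that the Yamabe constant of a closed manifold is $\YY(g) = \inf_{u \neq 0} \EE_g(u) / \nm{u}^2_{L^{2n/(n-2)}}$, where $\gamma = \gamma_n$.  Its upper semicontinuity in the $C^1$ topology follows by fixing a test function.  This argument is not available in $C^0$, where $\EE_g(u)$ is not bounded above near any metric (cf. \S \ref{ss:sharp}).

\begin{thm} \label{t:Yamabe} (cf. \S \ref{ss:Yamabe}) Let $(M, h)$ be closed.
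\begin{enumerate}
\item There exist $\eps_0, C > 0$ such that $\YY(g) \leq \YY(h) + C \eps$ whenever $\brs{g - h}_h \leq \eps \leq \eps_0$.
\item If $\YY(h) < 0$ and $h$ is a local maximum of $\YY$ in the $C^{\infty}$ topology, then it is a local maximum in the $C^0$ topology.
\end{enumerate}
\end{thm}

Schoen \cite{Schoen} conjectured that a hyperbolic metric minimizes volume among metrics with $R \geq -n(n-1)$.  Besson-Courtois-Gallot \cite{BCG} verified this in a smooth neighborhood, and Ricci flow allows one to treat metrics which are $C^0$-close (cf. \cite{HJS}).  Theorem \ref{t:Yamabe} removes every restriction on the conformal factor.

\begin{cor} \label{c:Schoen} (cf. \S \ref{ss:Yamabe}) Let $(M, h)$ be a closed hyperbolic manifold.  There exists $\eps > 0$ such that if $R_g \geq -n(n-1)$ and $\brs{f g - h}_h \leq \eps$ for some smooth $f > 0$, then $\Vol(g) \geq \Vol(h)$.
\end{cor}

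\subsection{Dilatons and monotonicity}

Our starting point is the idea, developed by Streets \cite{Streets}, of carrying an auxiliary dilaton $\phi$ along the flow so that a weighted scalar curvature evolves by a square.  For Ricci flow, with $\square = \del_t - \gD$ and $\square \phi = 0$, the formula (\cite{Streets} Proposition 1.1, see also \cite{Chow}) reads
\begin{align} \label{f:Streets}
\square R^{\phi} = 2 \brs{\Rc + \N^2 \phi}^2, \qquad R^{\phi} = R + 2 \gD \phi - \brs{\N \phi}^2.
\end{align}
The initial dilaton is arbitrary, which makes the formula well suited to spectral bounds.  Indeed, with $a = \gamma/4$, a lower bound for $-\gamma \gD + R$ amounts to a pointwise lower bound for
\begin{align*}
R_a^{\phi} = (1 - a) R + a R^{\phi}
\end{align*}
for some $\phi$.  When $a \leq 1$ this is a convex combination of supersolutions of the heat equation.  When $a > 1$ the term $2(1-a) \brs{\Rc}^2$ has the wrong sign.  We recover a sum of squares by letting the dilaton act back on the metric, and by resetting it to the ground state at each time.

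\begin{prop} \label{p:intromon} (cf. Proposition \ref{p:mon}) Let $M$ be closed and $b = a - 1 \geq 0$.  Suppose
\begin{align} \label{f:introflow}
\del_t g = - 2 \Rc - 2 b\, d \phi \otimes d \phi,
\end{align}
where $e^{-\phi/2}$ is the normalized ground state of $-\gamma \gD + R$.  Then, with $B = \gD \phi - \brs{\N \phi}^2$,
\begin{align*}
\frac{d}{dt} \gl_{\gamma} = 2 \int_M \left( \brs{\Rc + \N^2 \phi + b\, d\phi \otimes d \phi + b B g}^2 + b \left(1 - (n-2) b \right) B^2 \right) e^{-\phi} dV_g.
\end{align*}
\end{prop}

\noindent The last coefficient is nonnegative exactly when $4 \leq \gamma \leq \gamma_n$.  The coupling in (\ref{f:introflow}) has the opposite sign to that in List's flow \cite{List}.  For $\gamma = \gamma_n$ the conformal class moves in the direction of a trace-free Ricci tensor, as in Fischer's conformal Ricci flow \cite{Fischer}, but with a speed which varies from point to point.

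The main analytic task is to show that (\ref{f:introflow}) regularizes a metric which is only uniformly close to a fixed one, although we have no uniform bound for its dilaton.  We use norms modeled on those of Koch-Lamm \cite{KL}.  The key estimate is that if the perturbation has size $\gd$ and the eigenvalue is bounded below, then up to lower order terms $d \phi \otimes d \phi$ has size $O(\gd^{4/3})$.  Monotonicity thus supplies the estimate which keeps the flow running.  To localize the argument we confine the ground state with a moving potential barrier.

\section{Monotonicity formulas for the coupled flow} \label{s:mon}

In this section we define the coupled flow, allowing for the potential and cutoff function needed for localization.  We then derive monotonicity formulas for the lowest eigenvalue and for negative Yamabe constants.  The manifold $M$ is closed, and from now on
\begin{align*}
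a = \tfrac{\gamma}{4}, \qquad b = \max \{a - 1, 0\}, \qquad R_a^{\phi} = R + a \left( 2 \gD \phi - \brs{\N \phi}^2 \right).
\end{align*}
Note that $\gamma \leq \gamma_n$ if and only if $(n-2) b \leq 1$.

\subsection{Dilatons and the coupled flow}

If $w = e^{-\phi/2}$ then $(-\gamma \gD + R) w = R_a^{\phi} w$.  Integrating by parts, for any function $\zeta$ we have
\begin{align} \label{f:groundstate}
\EE_g(\zeta w) = \int_M \left( \gamma \brs{\N \zeta}^2 + R_a^{\phi} \zeta^2 \right) e^{-\phi} dV_g.
\end{align}

\begin{defn} \label{d:dilaton} We attach functions $\phi$ and $U$ to a metric $g$ in one of two ways.
\begin{enumerate}
\item Given a smooth function $P$, let $\gl = \gl(g,P)$ be the lowest eigenvalue of $-\gamma \gD + R + P$.  The \emph{spectral dilaton} is the function $\phi$ such that $e^{-\phi/2}$ is the corresponding eigenfunction of unit $L^2$ norm.  We set $U = P - \gl$.
\item If $\gamma = \gamma_n$ and $\YY(g) < 0$, there is a unique metric $\hat{g} = e^{-2b\phi} g$ of scalar curvature $-1$, and $\YY(g) = - \Vol(\hat{g})^{2/n}$ (cf. \cite{LP, Schoen}).  We call $\phi$ the \emph{Yamabe dilaton}, and set $U = e^{-2b\phi}$.
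\end{enumerate}
\end{defn}

\noindent In both cases
\begin{align} \label{f:dilaton}
R_a^{\phi} + U = 0.
\end{align}

\begin{defn} \label{d:flow} Fix a background metric $h$, times $0 \leq t_0 < T$, and smooth functions $P$ and $0 \leq \chi \leq 1$ on $M \times [t_0, T]$.  Set $\chi = 0$ for $t < t_0$.  The \emph{coupled flow} is
\begin{align} \label{f:flow}
\del_t g = - 2 \Rc + L_W g - 2 b \chi^2 d \phi \otimes d \phi, \qquad W^l = g^{ij} \left( \Gamma(g)_{ij}^l - \Gamma(h)_{ij}^l \right),
\end{align}
where for $t \geq t_0$ the function $\phi_t$ is the spectral dilaton of $(g_t, P_t)$.  We also use (\ref{f:flow}) with the Yamabe dilaton, in which case we always take $t_0 = 0$ and $\chi \equiv 1$.
\end{defn}

Let $D$ be the Levi-Civita connection of $h$ and let $k = g - h$.  By the usual expression for Ricci-DeTurck flow (\cite{Shi} Lemma 2.1), as long as $\brs{k}_h \leq \tfrac{1}{2}$ equation (\ref{f:flow}) takes the form
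\begin{align} \label{f:kflow}
\del_t k - g^{ij} D_i D_j k = Q - 2 b \chi^2 d \phi \otimes d \phi, \qquad \brs{Q} \leq C \left(1 + \brs{Dk}^2 \right),
\end{align}
where $Q$ is a smooth function of $(x, k, Dk)$.

\begin{lemma} \label{l:ste} The coupled flow has a unique short-time solution for any initial metric (with $\YY < 0$, in the case of the Yamabe dilaton).  It is smooth on each side of $t = t_0$.
\begin{proof} The lowest eigenvalue is simple, and the linearization of the Yamabe equation at a metric of negative scalar curvature is invertible.  By the implicit function theorem, for $m \geq 2$ the dilaton $\phi \in C^{m,\alpha}$ depends smoothly on $g \in C^{m,\alpha}$ and on $t$.  Hence the last term of (\ref{f:flow}) is a smooth map $C^{m,\alpha} \to C^{m-1,\alpha}$.  It is thus a first order perturbation of a strictly parabolic quasilinear system, and the standard contraction argument applies.
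\end{proof}
\end{lemma}

\subsection{Eigenvalue monotonicity}

The next computation is valid for any time-dependent vector field $W$.  Proposition \ref{p:intromon} is the case $W = 0$, $P = 0$, $\chi = 1$ of (\ref{f:exact}).

\begin{prop} \label{p:mon} Let $0 < \gamma \leq \gamma_n$, let $g_t$ solve the coupled flow with the spectral dilaton, and set $dm = e^{-\phi} dV_g$.  For $t \geq t_0$ one has
\begin{align} \label{f:mon}
\frac{d \gl}{dt} \geq \int_M \left[ \del_t P - \left( \brs{W} + 3 \brs{\N \phi} \right) \brs{\N P} - (1 - \chi^2) \brs{\N \phi}^4 \right] dm.
\end{align}
In particular, if $P \equiv 0$ and $\chi \equiv 1$ then $\gl_{\gamma}(g_t)$ is nondecreasing.
\begin{proof} First suppose $a \leq 1$, so that (\ref{f:flow}) is Ricci-DeTurck flow.  Fix a time $t_1$, and let $\til{\phi}$ solve $(\square - W) \til{\phi} = 0$ with $\til{\phi} = \phi$ at $t_1$.  At that time
\begin{align*}
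\del_t \left( R_a^{\phi} - R_a^{\til{\phi}} \right) = 2 a \left( \gD - \N \phi \right) \del_t (\phi - \til{\phi}),
\end{align*}
which integrates to zero against $dm$.  Differentiating $\gl = R_a^{\phi} + P$ therefore gives $\gl' = \int \del_t (R_a^{\til{\phi}} + P) dm$.  We apply (\ref{f:Streets}), in the DeTurck gauge, to $\til{\phi}$ and to the zero function.  Since $R_a^{\til{\phi}} = \gl - P$ at $t_1$ and $\int \gD P \, dm = \int \IP{\N \phi, \N P} dm$, this yields
\begin{align*}
\frac{d \gl}{dt} = \int_M \left[ 2 (1-a) \brs{\Rc}^2 + 2 a \brs{\Rc + \N^2 \phi}^2 + \del_t P - \IP{W + \N \phi, \N P} \right] dm,
\end{align*}
and (\ref{f:mon}) follows.

Now suppose $a \geq 1$, and set
\begin{align*}
B = \gD \phi - \brs{\N \phi}^2, \qquad E = \Rc + \N^2 \phi + b \, d\phi \otimes d\phi + b B g.
\end{align*}
As $\phi$ is a minimizer, the variation of $\gl$ is that of $\int (R + a \brs{\N \phi}^2 + P - \gl) e^{-\phi} dV_g$ with $\phi$ and $\gl$ held fixed.  For a variation $\del_t g = v$ one has $\del_t R = - \gD \tr v + \divg \divg v - \IP{\Rc, v}$, and hence
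\begin{align*}
\int_M \del_t R \, dm = - \int_M \IP{\Rc + \N^2 \phi - d \phi \otimes d \phi - B g, v} dm.
\end{align*}
The gradient term contributes $- a v(\N \phi, \N \phi)$ to the integrand.  By (\ref{f:dilaton}) we have $R + a \brs{\N \phi}^2 + P - \gl = - 2 a B$, so the volume form contributes $- a B \tr v$.  Altogether
\begin{align} \label{f:firstvar}
\frac{d \gl}{dt} = \int_M \left( \del_t P - \IP{E, v} \right) dm.
\end{align}
Since $\gl$ is unchanged when $g$ and $P$ are pulled back by the same diffeomorphism, (\ref{f:firstvar}) implies that for every vector field $X$,
\begin{align} \label{f:diffeo}
\int_M \IP{E, L_X g} dm = \int_M \IP{X, \N P} dm.
\end{align}
Using (\ref{f:dilaton}) once more we compute
\begin{align} \label{f:trace}
\tr E = R + \gD \phi + b \brs{\N \phi}^2 + n b B = \gl - P - \left(1 - (n-2) b \right) B.
\end{align}
Furthermore, the flow (\ref{f:flow}) can be written as
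\begin{align} \label{f:flowE}
v = - 2 E + 2 b B g + 2 b (1 - \chi^2) d \phi \otimes d \phi + L_{W + \N \phi} g.
\end{align}
We insert (\ref{f:flowE}) into (\ref{f:firstvar}) and use (\ref{f:diffeo}) and (\ref{f:trace}).  Since $\int B \, dm = 0$ and $\int B P \, dm = - \int \IP{\N \phi, \N P} dm$, the result is
\begin{gather} \label{f:exact}
\begin{split}
\frac{d \gl}{dt} =&\ \int_M \left[ 2 \brs{E}^2 + 2 b \left(1 - (n-2) b \right) B^2 - 2 b (1 - \chi^2) E(\N \phi, \N \phi) \right] dm\\
&\ + \int_M \left[ \del_t P - \IP{W + (1 + 2b) \N \phi, \N P} \right] dm.
\end{split}
\end{gather}
As $0 \leq b \leq \frac{1}{n-2} \leq 1$, inequality (\ref{f:mon}) follows by Cauchy-Schwarz.
\end{proof}
\end{prop}

\subsection{Yamabe monotonicity}

\begin{prop} \label{p:Ymon} Along the coupled flow with the Yamabe dilaton, $\YY(g_t)$ is nondecreasing.
\begin{proof} Here $b = \frac{1}{n-2}$, and the conformal transformation law for the Ricci tensor shows that the tensor $E$ above is exactly $\Rc(\hat{g})$.  By (\ref{f:flowE}), $\del_t \hat{g}$ is the sum of $-2 e^{-2b\phi} \Rc(\hat{g})$, a Lie derivative of $\hat{g}$, and a function times $\hat{g}$.  Now $\YY(g)$ is the normalized total scalar curvature of $\hat{g}$.  At a metric of constant scalar curvature the gradient of that functional is $-\Vol^{\frac{2-n}{n}} \Rc^{\circ}$, where the trace-free Ricci tensor $\Rc^{\circ}$ is also divergence-free.  Thus
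\begin{align*}
\frac{d}{dt} \YY(g_t) = 2 \Vol(\hat{g})^{\frac{2-n}{n}} \int_M e^{-2b\phi} \brs{\Rc^{\circ}(\hat{g})}^2_{\hat{g}} dV_{\hat{g}} \geq 0,
\end{align*}
as claimed.
\end{proof}
\end{prop}

\section{Uniform estimates for the coupled flow} \label{s:est}

In this section we show that the coupled flow regularizes small uniform perturbations of a closed manifold $(M, h)$.  We first estimate the dilaton at a fixed time, and then feed these bounds into a parabolic estimate for the metric.  We write $g = h + k$ and assume $\brs{k} \leq \frac{1}{2}$.  Balls, norms of $k$ and of $D$-derivatives, and integrals with no measure displayed are taken with respect to $h$, and $[\,\cdot\,]_{1/3}$ is the spatial H\"older seminorm of exponent $\frac{1}{3}$.  Constants $C$ depend only on $h$, $\gamma$, and the constant $K$ where it appears.

\subsection{Estimates for the dilaton}

\begin{lemma} \label{l:integral} For every Lipschitz function $\zeta$ and smooth function $u$ one has
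\begin{align}
\brs{\int_M R_g \zeta^2 dV_g} \leq&\ \int_M \left( \gamma \brs{\N \zeta}_g^2 + C (1 + \brs{Dk}^2) \zeta^2 \right) dV_g, \label{f:form}\\
\brs{\EE_g(u) - \EE_h(u)} \leq&\ C \nm{u}_{C^2}^2 \sup_M \left( \brs{k} + \brs{Dk}^2 \right). \label{f:test}
\end{align}
If moreover $R_a^{\phi} + U = 0$, then
\begin{align}
\int_M U \zeta^2 e^{-\phi} dV_g \leq&\ C \int_M \left( \brs{D \zeta}^2 + (1 + \brs{Dk}^2) \zeta^2 \right) e^{-\phi} dV_g, \label{f:Agmon}\\
\int_M \zeta^2 \brs{D \phi}^2 \leq&\ C \int_M \left( \brs{D \zeta}^2 + (1 + \brs{Dk}^2 + U_+) \zeta^2 \right). \label{f:Cacc}
\end{align}
\begin{proof} With $\Gamma = \N - D = g^{-1} * Dk$ one has $R_g = g^{ij} (\Rc(h)_{ij} + D_l \Gamma_{ij}^l - D_i \Gamma_{lj}^l) + g^{-1} * \Gamma * \Gamma$.  Moving $g^{ij} dV_g / dV_h$ under the derivatives gives
\begin{align*}
R_g dV_g = \left( R_h + \divg_h X + Z \right) dV_h,
\end{align*}
where
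\begin{align*}
\brs{X - \divg_h k + D \tr_h k} \leq C \brs{k} \brs{Dk}, \qquad \brs{Z} \leq C \left( \brs{k} + \brs{Dk}^2 \right).
\end{align*}
One integration by parts and Young's inequality give (\ref{f:form}).  Integrating the linear part of $X$ by parts a second time gives (\ref{f:test}).  Next, (\ref{f:form}) bounds $\EE_g(\zeta e^{-\phi/2})$ from below, and comparing with (\ref{f:groundstate}) gives (\ref{f:Agmon}).  Finally, integrating $a \brs{\N \phi}^2 = R + U + 2 a \gD \phi$ against $\zeta^2$ yields
\begin{align*}
a \int_M \zeta^2 \brs{\N \phi}^2 dV_g = \int_M \left( (R + U) \zeta^2 - 4 a \zeta \IP{\N \zeta, \N \phi} \right) dV_g,
\end{align*}
and (\ref{f:Cacc}) follows from (\ref{f:form}) and Young's inequality.
\end{proof}
\end{lemma}

The divergence structure of $R$ also gives a gradient estimate which does not involve the curvature of $g$.

\begin{lemma} \label{l:gradient} Suppose $R_a^{\phi} + U = 0$, and that for some $\gL \geq 1$ one has
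\begin{align*}
\brs{Dk} \leq \gL, \qquad [Dk]_{1/3} \leq \gL^{4/3}, \qquad \brs{U} \leq K \gL^2.
\end{align*}
Then $\brs{D \phi} \leq C \gL$ and $[D\phi]_{1/3} \leq C \gL^{4/3}$.
\begin{proof} Rescale $g$ and $h$ by $\gL^2$, and work in normal coordinates for the rescaled $h$ on a ball of fixed small radius.  The rescaled $g$ is bounded in $C^{1,1/3}$.  Therefore $R \sqrt{\det g} = \del_i X^i + Z$ with $X$ bounded in $C^{0,1/3}$ and $Z$ bounded, and $w = e^{-\phi/2}$ is a positive solution of
\begin{align} \label{f:divform}
\del_i \left( \gamma \sqrt{\det g}\, g^{ij} \del_j w - X^i w \right) + X^i \del_i w - Z w = \gL^{-2} U \sqrt{\det g}\, w.
\end{align}
The Harnack inequality and the interior $C^{1,\alpha}$ estimate (\cite{GT} Theorems 8.20 and 8.32) give $\nm{w}_{C^{1,1/3}} \leq C \inf w$ on a smaller ball.  Scaling back gives the result.
\end{proof}
\end{lemma}

\subsection{Estimates for the metric}

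\begin{defn} For tensors on $M \times [0,T]$, $T \leq 1$, define
\begin{align*}
\CC_T(S) =&\ \sup_{x \in M,\ 0 < r^2 \leq T} r^{-n} \int_0^{r^2} \int_{B(x,r)} \brs{S},\\
\nm{k}_T =&\ \sup_{0 < t \leq T} \left( \sup_M \brs{k} + t^{1/2} \sup_M \brs{Dk} + t^{2/3} [Dk]_{1/3} \right) + \CC_T(\brs{Dk}^2)^{1/2}.
\end{align*}
\end{defn}

The next lemma is a variant of the estimates of Koch-Lamm \cite{KL}.

\begin{lemma} \label{l:parabolic} There exists $\gd_0 > 0$ with the following property.  Suppose $k$ is continuous, piecewise smooth in time, and solves $\del_t k - g^{ij} D_i D_j k = S$ on $M \times [0,T]$.  If $\nm{k}_T \leq \gd \leq \gd_0$ and $\sup t \brs{S} + \CC_T(S) \leq \omega$, then
\begin{align*}
\nm{k}_T \leq C \left( \sup_M \brs{k_0} + \gd^2 + \omega \right).
\end{align*}
\begin{proof} Set $S' = S - (D_i g^{ij}) D_j k$ and $\omega' = \omega + \gd^2$.  Then $\sup t \brs{S'} + \CC_T(S') \leq C \omega'$, and
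\begin{align} \label{f:Duhamel}
(\del_t - \gD_h) k = D_i \left( (g^{ij} - h^{ij}) D_j k \right) + S'.
\end{align}
For $t \leq 1$ the heat kernel of the connection Laplacian $\gD_h$ is bounded by $C t^{-n/2} e^{-d^2/Ct}$, and its gradient has $L^1$ norm at most $C t^{-1/2}$.  In Duhamel's formula for $k_t$ the divergence term therefore contributes at most $C \gd^2 \int_0^t (t-s)^{-1/2} s^{-1/2} ds \leq C \gd^2$.  The term $S'$ contributes at most $C \omega'$ on $[t/2, t]$ by the pointwise bound.  It contributes at most $C \CC_T(S')$ on $[0,t/2]$, as one sees by covering $M$ with balls of radius $\sqrt{t}$ of bounded overlap and summing the Gaussian factors.  Thus
\begin{align*}
N := \sup_{M \times [0,T]} \brs{k} \leq C \left( \sup_M \brs{k_0} + \omega' \right).
\end{align*}

Next we rescale $B(x, \sqrt{t}) \times [t/2, t]$ to unit size and fix $p = 2(n+2)$.  The principal part of the equation is diagonal, with coefficients within $C \gd_0$ of $h^{ij}$.  For small $\gd_0$ the interior $W^{2,1}_p$ estimate (cf. \cite{Lieberman} Chapter VII) applies, and by Sobolev embedding
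\begin{align*}
t^{1/2} \brs{Dk} + t^{2/3} [Dk]_{1/3} \leq C (N + \omega).
\end{align*}

Finally, let $\eta$ be a cutoff function equal to $1$ on $B(x,r)$ and supported in $B(x,2r)$, with $\brs{D \eta} \leq C/r$.  Pairing (\ref{f:Duhamel}) with $\eta^2 k$ and integrating over $M \times [0,r^2]$ gives
\begin{align*}
\int_0^{r^2} \int_M \eta^2 \brs{Dk}^2 \leq C r^n \left( N^2 + N \omega' \right).
\end{align*}
Together these three estimates prove the lemma.
\end{proof}
\end{lemma}

We now come to the main estimate.  Below, parabolic Schauder estimates are used in the form which involves only spatial H\"older norms of the coefficients and the source (cf. \cite{KP}).

\begin{prop} \label{p:exist} Given $K$, there exist $A \geq 2$ and $\eps_0 > 0$ satisfying the following.  Let $\brs{g_0 - h} \leq \eps \leq \eps_0$, $0 < T \leq \eps$, and set
\begin{align*}
\gd = A \eps, \qquad \gL(t) = 1 + \gd^{3/4} t^{-1/2}.
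\end{align*}
In the case of the Yamabe dilaton, assume that $\YY(g) < 0$ whenever $\brs{g - h} \leq \gd$.  Suppose that whenever the coupled flow from $g_0$ exists on $[0,T'] \subset [0,T]$ with $\nm{k}_{T'} \leq \gd$, one has
\begin{enumerate}
\item $\brs{U} \leq K \gL^2$ for $t_0 < t \leq T'$,
\item $\int_0^{\gd^2 r^2} \int_{B(x,2r)} \left( \chi^2 U_+ + \brs{D \chi}^2 \right) \leq K \gd^{3/2} r^n$ for all $x \in M$ and $r^2 \leq T'$.
\end{enumerate}
Then the flow exists on $[0,T]$, and $\nm{k}_T \leq \gd$.
\begin{proof} Suppose $\nm{k}_{T'} \leq \gd$.  Then $\brs{Dk} \leq \gL$ and $[Dk]_{1/3} \leq \gd t^{-2/3} \leq \gL^{4/3}$, so (1) and Lemma \ref{l:gradient} give
\begin{align} \label{f:dphi}
\brs{D \phi}^2 \leq C \left( 1 + \gd^{3/2} t^{-1} \right).
\end{align}
This bound is not integrable at $t = 0$, so we split the integral defining $\CC_{T'}(\chi^2 \brs{D\phi}^2)$ at time $\gd^2 r^2$.  For earlier times we use (\ref{f:Cacc}) with $\zeta = \eta \chi$, where $\eta$ is the cutoff function above.  By (2) and the bound $\CC_{T'}(\brs{Dk}^2) \leq \gd^2$,
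\begin{align*}
\int_0^{\gd^2 r^2} \int_{B(x,r)} \chi^2 \brs{D \phi}^2 \leq C \int_0^{\gd^2 r^2} \int_{B(x,2r)} \left( r^{-2} + \brs{Dk}^2 + \chi^2 U_+ + \brs{D\chi}^2 \right) \leq C \gd^{3/2} r^n.
\end{align*}
For later times (\ref{f:dphi}) gives
\begin{align*}
\int_{\gd^2 r^2}^{r^2} \int_{B(x,r)} \chi^2 \brs{D \phi}^2 \leq C \left( T + \gd^{3/2} \brs{\log \gd} \right) r^n.
\end{align*}
Hence Lemma \ref{l:parabolic} applies to (\ref{f:kflow}) with $\omega = C (T + \gd^{4/3})$, and yields
\begin{align*}
\nm{k}_{T'} \leq C_1 \left( \eps + \gd^{4/3} \right),
\end{align*}
where $C_1 \geq 1$ depends only on $h, \gamma, K$.  Choose $A = 4 C_1$, and then $\eps_0$ so small that $\gd \leq \gd_0$ and $C_1 \gd^{1/3} \leq \frac{1}{4}$.  We conclude that $\nm{k}_{T'} \leq \gd$ implies $\nm{k}_{T'} \leq \gd/2$.  The function $T' \mapsto \nm{k}_{T'}$ is continuous, with limit at most $\eps$ as $T' \to 0$.  Thus $\nm{k}_{T'} \leq \gd/2$ for as long as the flow exists.

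It remains to rule out a singular time in $(0,T]$.  Near such a time $g$ is bounded in $C^{1,1/3}$, and by Lemma \ref{l:gradient} the right hand side of (\ref{f:kflow}) is bounded in $C^{0,1/3}$.  Parabolic Schauder estimates then bound $g$ in $C^{2,1/3}$, and elliptic Schauder estimates for (\ref{f:dilaton}) bound $d \phi$ in $C^{1,1/3}$.  Alternating these two steps bounds all derivatives of $g$.  The metrics thus converge smoothly, and Lemma \ref{l:ste} continues the flow.
\end{proof}
\end{prop}

\section{Semicontinuity theorems} \label{s:proofs}

In this section we prove the results stated in the introduction.  In each application of Proposition \ref{p:exist} we verify its hypotheses with a constant $K$ independent of the small parameter $\gd$, using monotonicity to obtain (2).  At the final time the metric is $C^1$-close to $h$, so that a fixed test function completes the argument.

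\subsection{Closed manifolds} \label{ss:closed}

\begin{proof}[Proof of Theorem \ref{t:closed}] We may assume $\gl_{\gamma}(g) > \gl_{\gamma}(h)$.  Run the coupled flow from $g$ with $P \equiv 0$, $\chi \equiv 1$ and $t_0 = 0$, so that $U = - \gl_{\gamma}(g_t)$.  As long as $\nm{k}_t \leq \gd$, Proposition \ref{p:mon} and (\ref{f:test}), applied to the ground state of $h$, give
\begin{align} \label{f:squeeze}
\gl_{\gamma}(h) \leq \gl_{\gamma}(g) \leq \gl_{\gamma}(g_t) \leq \gl_{\gamma}(h) + C \left( \gd + \gd^2 t^{-1} \right).
\end{align}
Thus $\brs{U} \leq C \gL^2$ and $U_+ \leq C$, and both hypotheses of Proposition \ref{p:exist} hold.  The flow therefore exists until $T = \eps$, with $\gd = A \eps$.  Setting $t = \eps$ in (\ref{f:squeeze}) proves the theorem.
\end{proof}

\subsection{Localization} \label{ss:local}

Gluing $g_i$ into a closed manifold may create arbitrarily negative curvature, so Theorem \ref{t:local} does not reduce to Theorem \ref{t:closed}.  Instead we keep the ground state away from the gluing region with a potential barrier.  Its height $\gd^{3/2}/t$ is large compared to $\brs{Dk}^2$, but small enough for Proposition \ref{p:exist}.  The barrier moves inward quickly enough to absorb the gradient terms in (\ref{f:mon}).

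\begin{proof}[Proof of Theorem \ref{t:local}] Fix $u \in C^{\infty}_c(M)$ with $\int u^2 dV_g = 1$, and a connected precompact open set $\Omega \supset \supp u$.  By approximating $\gs$ from below on $\overline{\Omega}$ we may assume it is smooth.  If $M$ is noncompact, we replace it by the double of a smooth compact domain containing $\overline{\Omega}$ in its interior.  Using a cutoff function, we may then assume that $M$ is closed, that $g_i$ converges uniformly to a metric $h$ which equals $g$ on $\Omega$, and that $- \gamma \gD_{g_i} + R_{g_i} \geq \gs$ on $C^{\infty}_c(\Omega)$.  We must show that $\EE_h(u) \geq \int \gs u^2 dV_h$.

\vskip 0.05in
\noindent \emph{Step 1: The barrier.}  Choose a smooth function $\rho$ with $\rho \leq -1$ on $\supp u$ and $\{\rho \leq 0\} \subset \Omega$.  Choose a smooth nondecreasing function $F$ on $\mathbb R$ such that
\begin{align*}
F = 0 \ \mbox{ on } (-\infty, -5], \qquad F(s) = e^{20 s - \frac{1}{s+5}} \ \mbox{ on } (-5,-3], \qquad F = 1 \ \mbox{ on } [-2, \infty).
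\end{align*}
Note that $F' \geq 20 F$ on $(-\infty, -3]$.  Choose also a smooth function $0 \leq \chi_0 \leq 1$ equal to $1$ on $(-\infty,-3]$ and to $0$ on $[-2,\infty)$.  From now on constants may depend on these choices and on $u$ and $\gs$, but not on $i$, $\gd$ or $t_0$.

Fix $i$ large, with $\brs{g_i - h} \leq \eps$ for a small $\eps > 0$.  Let $\gd = A \eps$, where $A$ is the constant of Proposition \ref{p:exist} for the value of $K$ found in Steps 3 and 5.  Set
\begin{gather*}
T = \gd^{15/8}, \qquad \Theta = \gd^{3/2} t^{-1}, \qquad s = t^{-1/20} \rho,\\
P = - \gs + \Theta F(s), \qquad \chi = \chi_0(s).
\end{gather*}
For small $\eps$ we have $T \leq \eps$, and $P = -\gs$ on $\supp u$ for all $t \leq T$.  Moreover $\gd^{3/2} = T^{4/5}$, so for $t \leq T$,
\begin{align} \label{f:Theta}
t^{-1/5} \leq \Theta \leq t^{-1}, \qquad 1 + \gd^2 t^{-1} \leq \left( T^{1/5} + \gd^{1/2} \right) \Theta.
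\end{align}

\vskip 0.05in
\noindent \emph{Step 2: The choice of $t_0$.}  Let $g_t$ be the Ricci-DeTurck flow from $g_i$.  We claim that
\begin{align} \label{f:initial}
\gl(g_{t_0}, P_{t_0}) \geq - \gd
\end{align}
for all sufficiently small $t_0 > 0$.  If not, consider the normalized ground states along a sequence $t_0 \to 0$ for which (\ref{f:initial}) fails.  Since $g_{t_0} \to g_i$ smoothly and $P \geq -\gs$, they are bounded in $W^{1,2}$.  A subsequence converges weakly in $W^{1,2}$ and strongly in $L^2$ to a function $w$ with $\EE_{g_i}(w) - \int \gs w^2 dV_{g_i} \leq - \gd$.  Since $P_{t_0} \to \infty$ uniformly on $\{\rho \geq 0\}$, the function $w$ is supported in the compact subset $\{\rho \leq 0\}$ of $\Omega$.  This contradicts the spectral bound for $g_i$.  We fix such a $t_0 < T$, and consider the coupled flow from $g_i$ with the data $t_0, P, \chi$.  In Steps 3--5 we assume it exists on $[0,T']$ with $\nm{k}_{T'} \leq \gd$, and that $t_0 \leq t \leq T'$.

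\vskip 0.05in
\noindent \emph{Step 3: Decay of the ground state.}  By (\ref{f:form}), and by using $u$ as a test function, we have $\brs{\gl} \leq C (1 + \gd^2 t^{-1})$.  Thus $\brs{U} = \brs{P - \gl} \leq C \gL^2$, which is hypothesis (1) of Proposition \ref{p:exist}.  By Lemma \ref{l:gradient},
\begin{align} \label{f:speed}
\brs{W} + 3 \brs{\N \phi} \leq C t^{-1/2}.
\end{align}
We now argue as in Agmon's decay estimates \cite{Agmon}.  On $\{s \geq -4\}$ one has $U \geq F(-4) \Theta - C(1 + \gd^2 t^{-1})$.  For small $\gd$ it follows from (\ref{f:Agmon}) and (\ref{f:Theta}) that every $\zeta$ supported in this set satisfies
\begin{align*}
\Theta \int_M \zeta^2 dm \leq C \int_M \brs{D \zeta}^2 dm.
\end{align*}
Given $y \geq -4$, take $\zeta$ to be a function of $s$ which rises linearly from $0$ at $s = y$ to $1$ at $s = y + \frac{1}{20}$.  Then $\brs{D \zeta}^2 \leq C t^{-1/10}$, and so
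\begin{align*}
m \left( \{ s \geq y + \tfrac{1}{20} \} \right) \leq C t^{1/10} m \left( \{ s \geq y \} \right).
\end{align*}
Since $m(M) = 1$, applying this twenty times gives
\begin{align} \label{f:decay}
m \left( \{ s \geq -3 \} \right) \leq C t^2.
\end{align}

\vskip 0.05in
\noindent \emph{Step 4: Almost monotonicity.}  We estimate the integrand in (\ref{f:mon}), using
\begin{align*}
\del_t P = \frac{\Theta}{t} \left( - F - \frac{s}{20} F' \right), \qquad \brs{\N P} \leq C \left( 1 + t^{-1/20} \Theta F' \right).
\end{align*}
On $\{s \leq -3\}$ we have $\chi = 1$ and $\del_t P \geq \Theta F' / (10 t)$.  By (\ref{f:speed}), for small $T$ the integrand there is at least
\begin{align*}
\Theta F' \left( \tfrac{1}{10} t^{-1} - C t^{-11/20} \right) - C t^{-1/2} \geq - C t^{-1/2}.
\end{align*}
On $\{s \geq -3\}$ the integrand is at least $-C t^{-2}$, by (\ref{f:Theta}), (\ref{f:speed}) and the fact that $F'$ has compact support.  In view of (\ref{f:decay}) we obtain $\gl' \geq - C t^{-1/2}$.  Together with (\ref{f:initial}) this gives
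\begin{align} \label{f:almostmon}
\gl(g_t, P_t) \geq - \gd - C T^{1/2}.
\end{align}

\vskip 0.05in
\noindent \emph{Step 5: Conclusion.}  For small $\gd$, (\ref{f:almostmon}) shows that $\gl \geq -1$, and hence
\begin{align*}
\chi^2 U_+ + \brs{D \chi}^2 \leq C t^{-1/10} + \gd^{3/2} t^{-1} \mathbf{1}_{\{-5 \leq s \leq -2\}}.
\end{align*}
The first term has integral at most $C \gd^{9/5}$ over $[0,\gd^2]$.  At a fixed point of $M$, the set of times for which $-5 \leq s \leq -2$ has measure at most $20 \log \frac{5}{2}$ with respect to $dt/t$.  This verifies hypothesis (2) of Proposition \ref{p:exist}.

The flow therefore exists on $[0,T]$, and at time $T$ we have $\brs{k} \leq \gd$ and $\brs{Dk}^2 \leq \gd^2 / T = \gd^{1/8}$.  Using $u$ as a test function, (\ref{f:test}) and (\ref{f:almostmon}) give
\begin{align*}
- \gd - C T^{1/2} \leq \gl(g_T, P_T) \leq \EE_h(u) - \int_M \gs u^2 dV_h + C \gd^{1/8}.
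\end{align*}
As $i \to \infty$ we may let $\gd \to 0$, and the theorem follows.
\end{proof}

\subsection{Yamabe constants} \label{ss:Yamabe}

In this subsection $\gamma = \gamma_n$.

\begin{proof}[Proof of Corollary \ref{c:conformal}] By conformal covariance the conformal Laplacian of $f_i g_i$ is nonnegative.  By Theorem \ref{t:local} so is that of $g$.  Hence there is a smooth $w > 0$ with $(-\gamma_n \gD_g + R_g) w \geq 0$.  If $M$ is closed we take the ground state, and otherwise we apply (\cite{FCS} Theorem 1) to a complete metric conformal to $g$.  The metric $w^{4/(n-2)} g$ has nonnegative scalar curvature.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Yamabe}] Multiplying $g$ and $h$ by the same positive function does not change $\brs{g - h}_h$.  By the solution of the Yamabe problem (cf. \cite{LP}) we may therefore assume that $h$ has unit volume and $R_h \equiv \YY(h)$, so that $\gl_{\gamma}(h) = \YY(h)$.  Using the ground state as a test function, H\"older's inequality gives
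\begin{align*}
\YY(g) \leq \max \{ \gl_{\gamma}(g), 0 \} \Vol(g)^{2/n}.
\end{align*}
If $\YY(h) \geq 0$, item (1) now follows from Theorem \ref{t:closed}.

Suppose then that $\YY(h) < 0$.  By Theorem \ref{t:closed} every metric uniformly close to $h$ has $\gl_{\gamma} < 0$, and hence $\YY < 0$.  We claim that the Yamabe dilaton of such a metric satisfies
\begin{align} \label{f:Ubound}
0 < U \leq C \gL^2 \qquad \mbox{whenever } \gL \geq 1 \mbox{ and } \brs{Dk} \leq \gL.
\end{align}
Indeed, with $w = e^{-\phi/2}$ we have $w^2 = U^{(n-2)/2}$.  Let $\eta$ be a cutoff function equal to $1$ on $B(x, \gL^{-1})$ and supported in $B(x, 2 \gL^{-1})$.  By (\ref{f:Agmon}) with $\zeta = \eta^{n/2}$ and H\"older's inequality,
\begin{align*}
\int_M \eta^n U^{\frac{n}{2}} \leq C \gL^2 \int_M \eta^{n-2} U^{\frac{n-2}{2}} \leq C \left( \int_M \eta^n U^{\frac{n}{2}} \right)^{\frac{n-2}{n}}.
\end{align*}
Thus the average of $w^{2n/(n-2)} = U^{n/2}$ over $B(x, \gL^{-1})$ is at most $C \gL^n$.  Since $U > 0$, the function $w$ is a subsolution for the operator on the left hand side of (\ref{f:divform}).  The local maximum principle (\cite{GT} Theorem 8.17) then gives (\ref{f:Ubound}).

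Now let $\brs{g - h} \leq \eps$.  We may assume $\YY(g) \geq \YY(h)$, and we run the coupled flow from $g$ with the Yamabe dilaton.  Hypothesis (1) of Proposition \ref{p:exist} follows from (\ref{f:Ubound}).  By Proposition \ref{p:Ymon},
\begin{align*}
\nm{U}_{L^{n/2}(g_t)} = \Vol(\hat{g}_t)^{2/n} = \brs{\YY(g_t)} \leq \brs{\YY(h)}.
\end{align*}
Hence $\int_{B(x,2r)} U \leq C r^{n-2}$, which gives hypothesis (2).  After decreasing $\eps_0$ we conclude that the flow exists on $[0,\eps]$ and
\begin{align} \label{f:Yflow}
\nm{k}_{\eps} \leq A \eps \qquad \mbox{whenever } \sup_M \brs{g - h} \leq \eps \leq \eps_0.
\end{align}
At time $\eps$ we thus have $\brs{k} + \brs{Dk}^2 \leq C \eps$.  Using the test function $1$ and (\ref{f:test}) we obtain $\YY(g) \leq \YY(g_{\eps}) \leq \YY(h) + C \eps$, finishing the proof of (1).

To prove (2), let $\mathcal U$ be a $C^{\infty}$-open neighborhood of $h$ on which $\YY \leq \YY(h)$.  Suppose $g^i \to h$ uniformly with $\YY(g^i) > \YY(h)$, and set $\eps_i = \sup \brs{g^i - h}$.  By (\ref{f:Yflow}) the flows $g^i_t = h + k^i_t$ exist on $[0,\eps_0]$, and for $\eps_i \leq t \leq \eps_0$ they satisfy
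\begin{align*}
\brs{k^i_t} \leq A t, \qquad \brs{D k^i_t} \leq A t^{1/2}, \qquad [D k^i_t]_{1/3} \leq A t^{1/3}.
\end{align*}
By (\ref{f:Ubound}) and Lemma \ref{l:gradient}, the forms $d \phi^i_t$ are uniformly bounded in $C^{0,1/3}$ for these times.  The bootstrap in the proof of Proposition \ref{p:exist} then gives a subsequence converging smoothly on compact subsets of $M \times (0, \eps_0]$ to a solution $g_t = h + k_t$, which obeys the same bounds for all $t > 0$.  In particular $k$ has zero initial data, and solves (\ref{f:kflow}) with coefficients and right hand side bounded in $C^{0,1/3}$.  Schauder estimates for the Cauchy problem bound $k$ in $C^{2,1/3}$ up to $t = 0$, and repeating the bootstrap bounds all of its spatial derivatives up to $t = 0$.  Therefore $g_t \to h$ smoothly as $t \to 0$.  Fix $t > 0$ with $g_t \in \mathcal U$.  For large $i$ in the subsequence we have $g^i_t \in \mathcal U$, and so $\YY(g^i) \leq \YY(g^i_t) \leq \YY(h)$, a contradiction.
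\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Schoen}] By \cite{BCG}, every metric of scalar curvature $-n(n-1)$ in some $C^{\infty}$ neighborhood of $h$ has volume at least $\Vol(h)$.  As $\hat{g}$ depends continuously on $g$, this says that $h$ is a local maximum of $\YY$ in the $C^{\infty}$ topology.  For small $\eps$, H\"older's inequality and Theorem \ref{t:Yamabe} now give
\begin{align*}
- n(n-1) \Vol(g)^{2/n} \leq \YY(g) = \YY(fg) \leq \YY(h) = - n(n-1) \Vol(h)^{2/n},
\end{align*}
as required.
\end{proof}

\subsection{Sharpness} \label{ss:sharp}

\begin{proof}[Proof of Proposition \ref{p:sharp}] Fix a Morse function $f$, and set
\begin{align*}
\psi_j = j^{-1/2} \sin (j f), \qquad g_j = e^{2 \psi_j} g, \qquad \phi_j = \tfrac{n-1}{a} \psi_j.
\end{align*}
Then $g_j \to g$ uniformly.  In the conformal transformation law for $R_a^{\phi_j}$ the terms involving $\gD \psi_j$ cancel, leaving
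\begin{align*}
e^{2 \psi_j} R_a^{\phi_j}(g_j) = R_g + c \brs{\N \psi_j}_g^2, \qquad c = (n-1) \left( n - 2 - \tfrac{n-1}{a} \right).
\end{align*}
Here $c > 0$ since $\gamma > \gamma_n$.  Write the normalized ground state of $g_j$ as $\zeta_j e^{-\phi_j/2}$.  By (\ref{f:groundstate}),
\begin{align*}
\gl_{\gamma}(g_j) = \int_M \left[ \gamma \brs{\N \zeta_j}_g^2 + \left( R_g + c j \cos^2 (jf) \brs{\N f}_g^2 \right) \zeta_j^2 \right] e^{(n-2) \psi_j - \phi_j} dV_g.
\end{align*}
Suppose this is bounded above along a subsequence.  Then $\zeta_j$ is bounded in $W^{1,2}$, so a further subsequence converges in $L^2$ to a function $\zeta$ of unit norm, and moreover $\int \cos^2(jf) \brs{\N f}^2 \zeta_j^2 dV_g \to 0$.  On the other hand $\cos^2(jf) \brs{\N f}^2$ converges weak-$*$ in $L^{\infty}$ to $\frac{1}{2} \brs{\N f}^2$.  Thus $\int \brs{\N f}^2 \zeta^2 dV_g = 0$, which is impossible since $\N f \neq 0$ almost everywhere.
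\end{proof}

\end{document}
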